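# A short proof that irreducible free curves can have large genus and many branches

Claude

*Autonomous unpublished manuscript*

**Abstract.** Artal Bartolo, Gorrochategui, Luengo and Melle-Hernández disproved conjectures of Dimca and Sticlaru by determining the Jacobian syzygies, branches and genus of three families of plane curves. We prove their theorems by hand. Freeness of the main family follows from a common factor in two partial derivatives, and its geometry is that of $v^\ell=u^k-1$. The two nearly free families follow from short computations of an ideal quotient. No computer algebra or theory of Kummer covers is used.

## 1. Introduction

Let $S=\mathbb C[x,y,z]$, and let $C: f=0$ be a reduced plane curve of degree $d$. Its graded module of Jacobian syzygies is
$$AR(f)=\{\theta\in S^3:\theta\cdot\nabla f=0\}.$$
Let $d_1\le d_2$. The curve is *free* with exponents $(d_1,d_2)$ if $AR(f)\cong S(-d_1)\oplus S(-d_2)$. It is *nearly free* with exponents $(d_1,d_2,d_2)$ if there is an exact sequence
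$$0\to S(-d_2-1)\to S(-d_1)\oplus S(-d_2)^2\to AR(f)\to0 .$$
The total Tjurina number $\tau$ is the eventual value of the Hilbert function of $S/(f_x,f_y,f_z)$. Counting dimensions in these resolutions gives the standard formulas [DS1, DS2]
$$\tau=(d-1)^2-d_1d_2\quad\text{(free)},\qquad \tau=(d-1)^2-d_1(d_2-1)-1\quad\text{(nearly free)}.\tag{1}$$

Dimca and Sticlaru [DS2] conjectured that an irreducible free or nearly free curve is rational. They also conjectured that its singularities have at most two branches in the free case, and at most three in the nearly free case. The following theorems of [AGLM, §§3.2–3.4] refute these conjectures.

Throughout, $k\ge1$, $p_1=[0:1:0]$ and $p_2=[0:0:1]$. Genus means geometric genus.

**Theorem A.** *Let $C_{5k}$ be the curve $(y^kz^k-x^{2k})^2y^k-x^{5k}=0$.*

1. *Its singular points are $p_1$ and $p_2$. It has $k$ branches at $p_2$. At $p_1$ it has $k$ branches if $k$ is odd, and $2k$ if $k$ is even.*
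2. *It is free with exponents $(2k,3k-1)$, and $\tau=19k^2-8k+1$.*
3. *For odd $k$ it is irreducible of genus $(k-1)(k-2)/2$. For even $k$ it has two components, each of genus $(k-2)^2/4$.*

**Theorem B.** *The curve $C_{4k}:(y^kz^k-x^{2k})^2-x^{3k}y^k=0$ is nearly free with exponents $(2k,2k,2k)$, and $\tau=6k(2k-1)$. Parts 1 and 3 of Theorem A hold for it, with $p_1$ and $p_2$ interchanged.*

**Theorem C.** *The curve $C_{2k}:x^{2k}+y^{2k}+z^{2k}-2(x^ky^k+x^kz^k+y^kz^k)=0$ is nearly free with exponents $(k,k,k)$, and $\tau=3k(k-1)$. It is smooth apart from $3k$ points of type $A_{k-1}$. For odd $k$ it is irreducible of genus $(k-1)(k-2)/2$. For even $k$ it has four smooth components of degree $k/2$.*

Type $A_0$ means a smooth point. The arXiv statement of Theorem B omits the interchange of $p_1$ and $p_2$. This is a misprint: the proof there gives the branch numbers stated here.

### Previous proofs

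The proof of Theorem A in [AGLM] views $C_{5k}$ as the pullback of a quintic under the Kummer cover $[x:y:z]\mapsto[x^k:y^k:z^k]$. It has three stages:

- the syzygies of eight ideals are computed with Singular;
- they are transferred to $C_{5k}$ by splitting $S$ into $k^3$ summands over $\mathbb C[x^k,y^k,z^k]$ and distinguishing cases;
- the geometry is deduced from the local theory of Kummer covers [ACO] and a $(\mathbb Z/k)^2$-monodromy computation.

Theorems B and C are treated in the same way. I know of no other proof of these theorems in the literature.

There are also general criteria. Saito's criterion [S] takes two syzygies and a determinant as input. The criteria of du Plessis–Wall [dPW] and Dimca [D] take $\tau$ and the least degree of a syzygy. More recent criteria use one vector field and its eigenscheme. They are due to Di Gennaro, Ilardi, Miró-Roig, Schenck and Vallès [DIMSV], with extensions by Dimca–Sticlaru [DS3] and Andrade–Fernández-Pérez [AF].

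### What is new

The contribution is the proofs.

- **Section 2 is a complete proof of Theorem A.** Its algebra uses only unique factorization. It needs no freeness criterion, and the second syzygy never has to be computed.
- **Section 3 proves Theorems B and C** without computing generators of $AR(f)$. It uses a version of the ideal-quotient criterion of [DS3]. That criterion is not new, but we prove it in full.
- **Section 4 is a supplement.** In [AGLM, §4], a computer calculation gives a rational nearly free curve of degree 49 whose only singular point has four branches. We do not recheck that particular curve. Instead we construct such curves by hand, with any number $b\ge3$ of branches.

We write
$$m=y^kz^k,\qquad n=x^{2k},\qquad Q=m-n .$$

## 2. Proof of Theorem A

Here $f=y^kQ^2-x^{5k}$.

### Singular points

The line $x=0$ meets the curve only at $p_1$ and $p_2$. Both are singular, since $f\in(x,z)^2\cap(x,y)^2$.

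In the chart $x=1$ the curve avoids $y=0$. In the coordinates $u=yz$, $t=1/y$ it becomes
$$\Gamma:\quad (u^k-1)^2=t^k,\qquad t\ne0 .$$
The $t$-derivative of this equation never vanishes. So $p_1$ and $p_2$ are the only common zeros of $f_x,f_y,f_z$ in $\mathbb P^2$. In particular, $f$ is reduced.

### Freeness

Differentiating gives $\nabla f=k\,(h,\ gA,\ gB)$, where
$$g=y^{k-1}Q,\qquad A=3m-n,\qquad B=2y^{k+1}z^{k-1},\qquad h=-4x^{2k-1}y^kQ-5x^{k-1}n^2 .$$
Modulo the ideal $(A,B)$ we have $n\equiv3m$ and $ym\equiv0$. Hence $yQ\equiv-2ym\equiv0$, and $n^2\equiv9m^2\equiv0$ because $y\mid m$. Therefore
$$h=\alpha A+\beta B$$
for some $\alpha,\beta\in S_{3k-1}$. This gives two syzygies,
$$\rho_1=(0,B,-A),\qquad \rho_2=(g,-\alpha,-\beta),$$
of degrees $2k$ and $3k-1$. Their first entries show that they are independent.

Now let $(a,b,c)$ be any syzygy, so that $ah+g(bA+cB)=0$. The forms $g$ and $h$ are coprime, because the singular set is finite. Hence $g\mid a$. Subtracting $(a/g)\rho_2$ leaves a triple $(0,b',c')$ with $b'A+c'B=0$. Since $A$ and $B$ are coprime, this triple is a multiple of $\rho_1$.

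Thus $\rho_1,\rho_2$ is a basis of $AR(f)$. By (1),
$$\tau=(5k-1)^2-2k(3k-1)=19k^2-8k+1 .$$

A membership test of this kind, for a linear syzygy, appears in Buchweitz–Conca [BC, Theorem 3.5].

### Components, genus and branches

For a divisor $\ell$ of $k$, let
$$\Gamma_\ell:\quad v^\ell=u^k-1,\qquad v\ne0 .$$
If $k$ is odd, then $\Gamma\cong\Gamma_k$, by the mutually inverse substitutions $t=v^2$ and $v=(u^k-1)/t^{(k-1)/2}$. If $k$ is even, then $\Gamma$ is the disjoint union of the two curves $\pm t^{k/2}=u^k-1$, $t\neq 0$. Each of these is isomorphic to $\Gamma_{k/2}$.

Projection to the $u$-line makes the smooth completion of $\Gamma_\ell$ an $\ell$-sheeted cover of $\mathbb P^1$. It is totally ramified over the $k$ roots of $u^k=1$, so it is connected. It is unramified elsewhere, including over $\infty$, because $\ell\mid k$. By Riemann–Hurwitz its genus is
$$1-\ell+\frac{k(\ell-1)}2=\frac{(\ell-1)(k-2)}2 .$$
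Taking $\ell=k$ or $\ell=k/2$ proves part 3.

The branches at $p_1$ and $p_2$ correspond to the points added in completing $\Gamma$. Each component acquires

- $k$ points where $u^k\to1$ and $t\to0$;
- $\ell$ points where $u\to\infty$ and $|t|\sim|u|^2$.

The point $[x:y:z]=[1:1/t:ut]$ tends to $p_1$ in the first case and to $p_2$ in the second. So $p_1$ has $k$ branches on each component, and $p_2$ has $k$ branches in total. This proves part 1 and completes the proof of Theorem A. ∎

## 3. The nearly free families

The following lemma is a form of the eigenscheme method of [DIMSV, DS3]; see also [AF].

**Lemma.** *Let $f=G-H$ be reduced, where $G$ and $H$ are coprime forms of degree $d$. Let $R$ be a form dividing $GH$. Suppose that the entries of*
$$\omega=R\left(\frac{\nabla G}{G}-\frac{\nabla H}{H}\right)$$
*are forms of degree $e+1$ with no common factor, where $1\le e\le d/2$. Let $I$ be the ideal they generate. Then there is an exact sequence*
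$$0\to S(-e)\to AR(f)\to (I:f)(e+1-d)\to0 .$$
*If $I:f=S$, the curve is free. If $I:f$ is the ideal of a point, the curve is nearly free with exponents $(e,d-e,d-e)$.*

*Proof.* Let $E=(x,y,z)$. Euler's formula gives $E\cdot\omega=0$ and
$$D:=\{\theta\in S^3: f\mid\theta\cdot\nabla f\}=SE\oplus AR(f).$$
We have $GH\omega=R(H\nabla f-f\nabla H)$, and $G,H,R$ are coprime to $f$. So $\theta\in D$ if and only if $f\mid\theta\cdot\omega$. Hence $\theta\mapsto\theta\cdot\omega/f$ maps $D$ onto $I:f$, with kernel $K=\{\theta\in S^3:\theta\cdot\omega=0\}$.

The Koszul complex on $x,y,z$ is exact, so $\omega=E\times\eta$ for a triple $\eta$ of degree $e$. Any $\theta\in K$ equals $\alpha E+\beta\eta$ for some rational functions $\alpha,\beta$. The triples $\alpha\omega=\theta\times\eta$ and $\beta\omega=E\times\theta$ are polynomial. Since the entries of $\omega$ have no common factor, $\alpha,\beta\in S$. Thus $K=SE\oplus S\eta$, and dividing by $SE$ gives the exact sequence.

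If $I:f=S$, the sequence splits. The ideal of a point has the resolution $0\to S(-2)\to S(-1)^2$. In that case, lifting its two generators to $AR(f)$ gives
$$0\to S(e-d-1)\to S(-e)\oplus S(e-d)^2\to AR(f)\to0 .\qquad∎$$

### Proof of Theorem B

Here $f=Q^2-x^{3k}y^k$.

**Geometry.** As in Section 2, the line $x=0$ meets the curve only at the singular points $p_1,p_2$. In the chart $x=1$, the coordinates $u=yz$, $t=y$ turn the curve into the same curve $\Gamma$. Now $[x:y:z]=[1:t:u/t]$, so the two kinds of added points map to $p_2$ and $p_1$ respectively. This proves that $f$ is reduced, along with all the geometric assertions.

**Near freeness.** Take $G=Q^2$, $H=x^{3k}y^k$ and $R=xyQ/k$. Then
$$\omega=\tfrac2k\,xy\,\nabla Q-Q\,(3y,x,0)=\bigl(-y(n+3m),\ \ x(n+m),\ \ 2xy^{k+1}z^{k-1}\bigr).$$
The entries have no common factor, and $e=2k$. By the Lemma and (1), it suffices to show that $I:f=(x,y)$.

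Work modulo $I$. The third entry gives $xym\equiv0$. The second then gives $xyn\equiv0$, so $H\equiv0$. Using $xn\equiv-xm$ and $ym\equiv-yn/3$, we obtain
$$xf\equiv xQ^2\equiv4xm^2\equiv0,\qquad yf\equiv yQ^2\equiv\tfrac{16}{9}\,yn^2\equiv0 .$$
So $(x,y)\subseteq I:f$.

If the inclusion were strict, some $z^jf$ would lie in $I$. Set $z=1$, so that $m=y^k$. We would then have an identity
$$m^2-2mn+n^2-x^{3k}y^k=\alpha(n+3m)+\beta(n+m)+\gamma\,xy^{k+1}$$
in $\mathbb C[x,y]$, with $y\mid\alpha$ and $x\mid\beta$. Let $a$ be the coefficient of $m$ in $\alpha$, and $b$ the coefficient of $n$ in $\beta$. Comparing the coefficients of $m^2$, $n^2$ and $mn$ gives
$$3a=1,\qquad b=1,\qquad a+b=-2,$$
which is impossible. ∎

### Proof of Theorem C

Put $X=x^k$, $Y=y^k$, $Z=z^k$. Then
$$f=(Z-X-Y)^2-4XY=(Z+X-Y)^2-4XZ=(Z-X+Y)^2-4YZ.\tag{2}$$

**Geometry.** At a singular point with $xyz\ne0$ we would have $X=Y+Z$, $Y=X+Z$ and $Z=X+Y$, which is impossible.

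The line $z=0$ meets the curve at the $k$ points $[1:\zeta:0]$ with $\zeta^k=1$. At each of them, $w=1-y^k+z^k$ and $z$ are local coordinates, and $f=w^2-4z^k$ by (2). This is type $A_{k-1}$. By symmetry there are $3k$ such points, and the curve is smooth elsewhere. In particular, $f$ is reduced.

If $k=2\ell$, then $f$ is the product of the four Fermat polynomials $x^\ell\pm y^\ell\pm z^\ell$.

If $k$ is odd, work in the chart $x=1$. The mutually inverse substitutions
$$(y,z)=(t,u^2),\qquad (u,t)=\left(\frac{1-y^k+z^k}{2z^{(k-1)/2}},\ y\right)$$
identify the dense open part $xyz\ne0$ of the curve with $\Gamma\setminus\{u=0\}$. So the curve is irreducible of genus $(k-1)(k-2)/2$.

**Near freeness.** Take $G=(Z-X-Y)^2$, $H=4XY$ and $R=xy(Z-X-Y)/k$. Then
$$\omega=\bigl(-y(Z+X-Y),\ \ -x(Z-X+Y),\ \ 2xyz^{k-1}\bigr).$$
The entries have no common factor, and $e=k$. The last two expressions in (2) show that $yf$ and $xf$ lie in $I$. On the other hand, the prime ideal $(x,y)$ contains $I$ but not $f$. Hence $I:f=(x,y)$, and the Lemma and (1) finish the proof. ∎

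## 4. Supplement: rational curves with one singular point

**Proposition.** *For every $b\ge3$ there is an irreducible rational nearly free curve with exactly one singular point, at which it has exactly $b$ branches. There is also a free curve with these properties.*

*Proof.* Put $r=y^k-x^k$ and $P=xrz+y^{k+2}$. Let $s=yr$ for the nearly free example, and $s=r$ for the free one. Choose $k$ so that $\deg s=b-1$, and put $e+1=\deg(sP)$. Define
$$f=s^NP-x^d,\qquad d=\deg(s^NP),$$
where $N$ is so large that $d>(e+1)^2$.

**Geometry.** We have $f=gz+h$, where $g=xrs^N$ and $h=y^{k+2}s^N-x^d$ are coprime forms in $x,y$. So $f$ is irreducible. At a singular point $g=h=0$, so the only one is $p_2$, which has multiplicity $d-1$. The normalization is
$$\mathbb P^1\to C,\qquad [x:y]\mapsto[xg:yg:-h].$$
The preimages of $p_2$ are the $b$ distinct zeros of $g$.

**Syzygies.** Take $G=s^NP$, $H=x^d$ and $R=xsP$. Then
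$$\omega=x(NP\,\nabla s+s\,\nabla P)-d\,sP\,(1,0,0).$$
Its third entry is $x^2rs$, so its zeros lie on $xs=0$.

On $x=0$ we have $\omega=(-d\,y^{e+1},0,0)$, which vanishes only at $p_2$. On $s=0$, $x\ne0$, we have $\omega=NxP\,\nabla s$ and $\nabla s\ne0$, so $\omega$ vanishes exactly where $P$ does. This never happens if $s=r$. If $s=yr$, it happens only at $q=[1:0:0]$. The zero set is therefore finite, and the Lemma applies.

The proof of the Lemma gives a free resolution $0\to K\to S^3\to S$ of $S/I$. By the Auslander–Buchsbaum formula, $I$ is saturated. So membership in $I$ can be tested locally at its zeros.

At $p_2$, the ideal $I$ has colength at most $(e+1)^2$, by Bézout's theorem for two general linear combinations of its generators. It therefore contains the $(e+1)^2$-th power of the maximal ideal. Since $d-1\ge(e+1)^2$, it contains $f$ locally at $p_2$. For $s=r$ we conclude that $I:f=S$, and the curve is free.

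For $s=yr$, consider also the point $q$. There the third entry of $\omega$ is a unit times $y$. Modulo $y$, the second entry is $Nx^2r^2z$, a unit times $z$. So $I$ is the maximal ideal locally at $q$, whereas $f(q)\ne0$. Hence $I:f=(y,z)$, and the curve is nearly free. ∎
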